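\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}\newcommand{\bbn}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ga}{\Gamma}\newcommand{\Si}{\Sigma}\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}\newcommand{\na}{\nabla}\newcommand{\del}{\partial}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Per}{\operatorname{Per}}
\newcommand{\vol}{\operatorname{Vol}}\newcommand{\spt}{\operatorname{spt}}
\newcommand{\inte}{\operatorname{int}}\newcommand{\dv}{\operatorname{div}}

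\begin{document}
\title{\textbf{On the number of minimal hypersurfaces in complete Riemannian manifolds of finite volume}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A complete Riemannian manifold $M^{n+1}$ of finite volume is known to contain one complete minimal hypersurface of finite area. We study whether it contains infinitely many, for a given metric and without any genericity assumption. Suppose $3\le n+1\le 7$ and the ends of $M$ are \emph{contracting}. This holds for the cusps of manifolds of pinched negative curvature, for their products with closed manifolds and for Hilbert modular cusps, and it puts no restriction on the compact part of $M$. We prove that $M$ contains infinitely many complete embedded minimal hypersurfaces of finite area, unless it contains $n+1$ pairwise disjoint stable ones with rationally independent areas, as well as a non-compact stable one. In particular, $M$ always contains at least $n+1$. We also prove that every width of $M$ is attained, with no loss of area at infinity.
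\end{abstract}

\section{Introduction}

Almgren \cite{Alm}, Pitts \cite{Pit} and Schoen--Simon \cite{SS} produced a closed embedded minimal hypersurface in every closed Riemannian manifold of dimension $3\le n+1\le 7$. Yau \cite{Yau} asked for infinitely many. Marques and Neves \cite{MN} showed that there are either infinitely many, or $n+1$ pairwise disjoint ones. Irie, Marques and Neves \cite{IMN} settled the generic case, and Song \cite{Song1} settled the case of an arbitrary metric. For generic metrics, Zhou \cite{Zhou} proved that the min-max hypersurfaces have multiplicity one. His theorem was extended to compact manifolds with boundary by Sun, Wang and Zhou \cite{SWZ}.

Much less is known if the ambient manifold is not compact. Existence theorems under assumptions on the mean curvature of domains are due to Gromov \cite{Gro2} and Montezuma \cite{Mon}. Chambers and Liokumovich \cite{CL} found a complete minimal hypersurface of finite area in every complete manifold of finite volume. Other proofs were given by Song \cite{Song2} and, through the Allen--Cahn equation, by Dey \cite{Dey}; for prescribed mean curvature see \cite{DCLZZ}. These three proofs yield one hypersurface. The closest earlier work to ours is \cite{Song2}. There Song obtained infinitely many hypersurfaces in finite volume hyperbolic $3$-manifolds, and in finite volume manifolds that are thick at infinity, which means that every connected complete minimal hypersurface of finite area is closed. He also obtained them for a dense subset of the metrics with a thin foliation at infinity.

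Here the metric is fixed, and non-compact minimal hypersurfaces of finite area are allowed to exist. We work with the following class of manifolds. All manifolds are smooth, and $M$ is connected and non-compact.

\begin{defn}\label{d.contracting}
A complete Riemannian manifold $M^{n+1}$ has \emph{contracting ends} if there are a smooth proper function $\psi:M\to[0,\infty)$ and constants $\kappa,\Lambda>0$ such that, outside a compact set,
\begin{equation}\label{e.contracting}
\tr_P\na^2\psi\le-\kappa\quad\text{for every tangent $n$-plane }P,\qquad\qquad|\na\psi|^2\le\Lambda\psi .
\end{equation}
\end{defn}

The first inequality says that the gradient flow of $\psi$, which runs towards infinity, shrinks all hypersurfaces at a definite rate. Convexity conditions of this type, without the uniformity, play a central role in \cite{Gro2}. Such a manifold has finite volume (Lemma \ref{l.extension}). The class contains all finite volume manifolds of pinched negative curvature and dimension at least $3$, their products with closed manifolds, and Hilbert modular manifolds (Example \ref{ex}). It is closed under arbitrary changes of the metric and the topology on a compact set.

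By a \emph{finite area minimal hypersurface} we mean a connected, smooth, properly embedded minimal hypersurface $\Si\subset M$ without boundary and with $\cH^n(\Si)<\infty$. We call $\Si$ \emph{stable} if
\begin{equation}\label{e.stable}
\int_\Si|\na f|^2-\big(|A_\Si|^2+\operatorname{Ric}(\nu,\nu)\big)f^2\ge0\qquad\text{for all }f\in C_c^\infty(\Si),
\end{equation}
and \emph{unstable} otherwise. For one-sided $\Si$, \eqref{e.stable} is the stability of the two-sided cover. Our main result is the following.

\begin{thm}\label{t.main}
Let $M^{n+1}$, $3\le n+1\le7$, be a complete Riemannian manifold with contracting ends. Either $M$ contains infinitely many finite area minimal hypersurfaces, or both of the following statements hold.
\begin{itemize}
\item[(i)] There are $n+1$ pairwise disjoint, stable, finite area minimal hypersurfaces whose areas are linearly independent over $\bbq$.
\item[(ii)] There are two disjoint, stable, finite area minimal hypersurfaces, at least one of which is non-compact.
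\end{itemize}
\end{thm}

\begin{cor}
Such a manifold contains at least $n+1$ finite area minimal hypersurfaces. It contains infinitely many in each of the following cases.
\begin{itemize}
\item[(a)] Every stable finite area minimal hypersurface is closed. (The unstable ones may be non-compact.)
\item[(b)] Among any $n+1$ stable finite area minimal hypersurfaces, some two intersect.
\item[(c)] The areas of the stable finite area minimal hypersurfaces span a $\bbq$-vector space of dimension at most $n$.
\end{itemize}
\end{cor}

The proof rests on the next theorem, in which $\om_p(M)$ is the supremum of the $p$-widths of the compact domains of $M$. The arguments of \cite{CL,Dey} keep a part of the area of a one-parameter min-max sequence inside a compact set. To count hypersurfaces one has to keep all of the area, for any number of parameters.

\begin{thm}\label{t.widths}
Let $M$ be as in Theorem \ref{t.main}. There is $C\ge1$ such that
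\[C^{-1}p^{\frac1{n+1}}\le\om_p(M)\le Cp^{\frac1{n+1}}\qquad\text{for all }p\in\bbn.\]
For every $p$ there are pairwise disjoint finite area minimal hypersurfaces $\Si_1,\dots,\Si_k$ and positive integers $m_1,\dots,m_k$ with
\[\om_p(M)=\sum_{i=1}^km_i\,\cH^n(\Si_i),\]
and $\Si_i$ is stable whenever $m_i\ge2$.
\end{thm}

Theorem \ref{t.main} falls short of Yau's conjecture for all manifolds of finite volume, in two respects. First, for general ends we cannot rule out that the higher min-max sequences lose area at infinity. Second, we cannot rule out the exceptional case (i)--(ii), although we know no example with finitely many finite area minimal hypersurfaces. The difficulty there is that two disjoint non-compact hypersurfaces can arise as the limit of connected ones, joined further and further out in an end.

Several ideas in the proof are taken from earlier work. The count in Section \ref{s.count} goes back to Marques and Neves \cite{MN}. The use of a conformal change inside a ball comes from \cite{IMN,Song2}; see also \cite{LS}. The core, the cylindrical extension and the arithmetic lemma of Section \ref{s.core} are due to Song \cite{Song1}, and we adapt them to a non-compact core. The two estimates of Section \ref{s.ends} are what allows these arguments to work on the ends.

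\section{Notation and Preliminaries}

\subsection{Notation}
\begin{itemize}
\item $|\Ga|$ : the area $\cH^n(\Ga)$ of a hypersurface $\Ga$.
\item $\Per(\Om)$ : the perimeter of $\Om$ in the interior of the ambient manifold.
\item $\tr_P$, $\dv_P$ : the trace and the divergence along an $n$-plane $P$.
\item $K_T$ : the sublevel set $\{\psi\le T\}$.
\item $C$ : a constant which may change from line to line and never depends on $p$ or $j$.
\end{itemize}
Throughout, $3\le n+1\le7$.

\subsection{The volume spectrum}
Let $N^{n+1}$ be a compact connected Riemannian manifold with boundary. A mod $2$ relative $n$-cycle in the component of $0$ bounds a set of finite perimeter $\Om\subset N$, which is unique up to passing to the complement. The mass of the cycle is $\Per(\Om)$. Thus the sets of finite perimeter, with the $L^1$ topology, form a double cover of the space of these cycles. Let $\lambda$ be the degree one $\bbz_2$-cohomology class of this cover.

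A \emph{$p$-sweepout} is a continuous map $\Phi$ from a finite complex to the space of cycles such that $\Phi^*\lambda^p\neq0$ and there is no concentration of mass. The last condition means that the mass of $\Phi(y)$ in a ball of radius $r$ tends to $0$ as $r\to0$, uniformly in $y$ and in the centre. The \emph{$p$-width} $\om_p(N)$ is the infimum, over all $p$-sweepouts, of the supremum of the mass.

We call $\{\Om_a\}_{a\in S^p}$ an \emph{odd family} if it is continuous in $L^1$, has no concentration of mass, and satisfies $\Om_{-a}=N\setminus\Om_a$. An odd family defines a $p$-sweepout over $\bbr P^p$, and it restricts to an odd family on every subdomain. We use the following standard facts \cite{Gro1,Guth,MN,LMN,Song1}.
\begin{itemize}
\item[(V1)] If $\theta^{-1}g\le g'\le\theta g$, then $\theta^{-n/2}\om_p(N,g)\le\om_p(N,g')\le\theta^{n/2}\om_p(N,g)$. By approximation, the next two facts therefore hold for continuous metrics.
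\item[(V2)] If $N'\subset N$ is a compact domain, then $\om_p(N')\le\om_p(N)$. If $N',N''\subset N$ are disjoint compact domains, then $\om_{p+1}(N)\ge\om_p(N')+\om_1(N'')$.
\item[(V3)] There is $C=C(N)$ such that $\om_p(N)\ge C^{-1}p^{1/(n+1)}$, and such that for every $p$ there is an odd family over $S^p$ with perimeters at most $Cp^{1/(n+1)}$.
\item[(V4)] If $S^n$ is a closed connected Riemannian manifold, then $\om_1(S\times[0,\ell])=|S|$ for all large $\ell$.
\end{itemize}

\subsection{Min-max, compactness and the maximum principle}

\begin{thm}[\cite{SWZ}]\label{t.swz}
Let $N^{n+1}$ be a compact connected manifold with boundary. For a $C^\infty$-generic metric on $N$ and every $p$, there is a compact, two-sided, properly embedded, possibly disconnected free boundary minimal hypersurface $\Ga\subset N$ with $|\Ga|=\om_p(N)$ and Morse index at most $p$.
\end{thm}

The next theorem is stated in \cite{Sharp} for closed manifolds. Its proof is local, and it is used in non-compact manifolds in \cite{Song2}.

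\begin{thm}[\cite{SS,Sharp}]\label{t.sharp}
Let $(X^{n+1},g)$ be a Riemannian manifold without boundary, exhausted by open sets $X_j$. Let $g_j$ be metrics on $X_j$ that converge smoothly to $g$ on compact sets. Let $\Ga_j\subset(X_j,g_j)$ be two-sided, properly embedded minimal hypersurfaces with uniformly bounded area and Morse index at most $p$. Then a subsequence converges, as varifolds and locally in the Hausdorff sense, to a locally finite sum $\sum_im_i\Si_i$. Here $m_i\in\bbn$, and the $\Si_i$ are pairwise disjoint, connected, smooth, properly embedded minimal hypersurfaces of $(X,g)$. Away from at most $p$ points, the convergence to $\Si_i$ is smooth and graphical with $m_i$ sheets.
\end{thm}

We record two well-known complements.

\begin{lem}\label{l.mult}
In Theorem \ref{t.sharp}, $\Si_i$ is stable if $m_i\ge2$, and $m_i$ is even if $\Si_i$ is one-sided.
\end{lem}
\begin{proof}
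Let $\Si'$ be $\Si_i$ with the exceptional points removed. It is connected because $n\ge2$.

Suppose $m_i\ge2$. Over a compact part of $\Si'$, the difference between the heights of the two outermost sheets is a positive function, independent of the local choice of normal. It solves a homogeneous linear elliptic equation whose coefficients converge to those of the Jacobi operator. After normalizing at one point, the Harnack inequality gives a positive Jacobi field on $\Si'$ in the limit. Hence \eqref{e.stable} holds for $f\in C_c^\infty(\Si')$. Points have zero capacity, so it holds for all $f\in C_c^\infty(\Si_i)$.

If $\Si_i$ is one-sided, so is some compact piece of $\Si'$. If $m_i$ were odd, the middle sheet over this piece would be a one-sided part of $\Ga_j$.
\end{proof}

\begin{thm}[\cite{SW,White}]\label{t.white}
Let $S$ be a closed, connected, two-sided minimal hypersurface in a Riemannian manifold. Let $V$ be a stationary rectifiable $n$-varifold with density bounded below by a positive constant. Suppose that, near $S$, $\spt V$ lies on one side of $S$, and that $\spt V$ meets $S$. Then $\spt V$ coincides with $S$ in a neighbourhood of $S$.
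\end{thm}

\subsection{Contracting ends}\label{s.normal}

\begin{ex}\label{ex}
(1) Consider an end $[r_0,\infty)\times Y$, with $Y$ closed and metric $dr^2+g_r$. Suppose $\na^2r=\frac12\del_rg_r$ is non-positive and has at least two eigenvalues that are at most $-\kappa$. Then $\psi=r$ satisfies \eqref{e.contracting}. This covers real and complex hyperbolic cusps of dimension at least $3$, and their products with closed manifolds. It also covers Hilbert modular cusps in $(\mathbb H^2)^d$, $d\ge2$, where $r$ is a multiple of $\sum_i\log y_i$.

(2) A finite volume manifold of pinched negative curvature has finitely many cusps. Their Busemann functions are $C^2$, and the principal curvatures of the horospheres are bounded away from $0$ \cite{HI}. A fine $C^2$ approximation by a smooth function gives $\psi$.

(3) For the horn $dr^2+r^{-2\alpha}h$ with $\alpha(n-1)>1$, one can take $\psi=r^2/2$.
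\end{ex}

We may approximate $\psi$ in the strong $C^2$ topology, multiply it by a constant and subtract a constant. So from now on $\psi$ is a proper Morse function, bounded below, $1$ is a regular value, and
\begin{equation}\label{e.normal}
\tr_P\na^2\psi\le-1,\qquad|\na\psi|^2\le\Lambda\psi\qquad\text{on }\{\psi\ge1\}.
\end{equation}
By subtracting a larger constant and increasing $\Lambda$, we can arrange that any given compact set lies in $\{\psi<1\}$. Since $\psi$ has no local minimum in $\{\psi\ge1\}$, every component of $K_T$ meets $K_1$. Hence $K_T$ is connected for large $T$.

\section{Two estimates on the ends}\label{s.ends}

The first estimate bounds the area that a free boundary minimal hypersurface can have far out in the ends.

\begin{lem}\label{l.decay}
There are $\beta,C>0$, depending only on $\Lambda$, with the following property. Let $T>2$ be a regular value of $\psi$. Let $g'$ be a metric on $K_T$ so close to $g$ in $C^1$ that, with respect to $g'$,
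\[\tr_P\na^2\psi\le-\tfrac12,\qquad|\na\psi|^2\le2\Lambda\psi\qquad\text{on }\{1\le\psi\le T\}.\]
Then every compact free boundary minimal hypersurface $\Ga\subset(K_T,g')$ satisfies
\[|\Ga\cap\{\psi\ge t\}|\le Ct^{-\beta}|\Ga|\qquad\text{for all }t\ge2.\]
\end{lem}
\begin{proof}
Set $\beta=1/(8\Lambda)$. Fix a smooth non-decreasing function $\phi$ with $\phi(t)=0$ for $t\le1$ and $\phi(t)=t^\beta$ for $t\ge2$. Let $X=\phi(\psi)\na\psi$. The outer conormal of $\Ga$ along $\{\psi=T\}$ is $\na\psi/|\na\psi|$, so the boundary term in the first variation formula is non-negative. Therefore
\[0\le\int_\Ga\dv_\Ga X\le\int_\Ga\Big(-\tfrac12\phi(\psi)+2\Lambda\psi\,\phi'(\psi)\Big).\]
The last integrand equals $-\frac14\psi^\beta$ on $\{\psi\ge2\}$, and it is at most $C$ elsewhere. Hence $\int_{\Ga\cap\{\psi\ge2\}}\psi^\beta\le C|\Ga|$.
\end{proof}

The second estimate extends sweepouts from a fixed compact set to all of $M$, at a cost that does not depend on the number of parameters. The idea is to reflect a collar repeatedly along the flow of $\na\psi$.

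\begin{lem}\label{l.extension}
$M$ has finite volume. Moreover, there are a compact domain $K'\supset K_1$ and a constant $C$ such that every odd family $\{\Om_a\}$ on $K'$ extends to an odd family $\{\tilde\Om_a\}$ on $M$ with
\[\Per(\tilde\Om_a)\le C\Per(\Om_a).\]
\end{lem}
\begin{proof}
Let $\theta_s$ be the flow of $\na\psi$. It is complete, since $\psi$ is proper and grows at most exponentially along it. By \eqref{e.normal}, for $s\ge0$ the map $\theta_s$ sends $\{\psi\ge1\}$ into itself and multiplies the area of every hypersurface there by at most $e^{-s}$. Averaging \eqref{e.normal} over $P$ gives $\Delta\psi\le-1$, so the same bound holds for volumes. Put
\[D=\{\theta_s(y):y\in\del K_1,\ 0\le s\le1\},\qquad K'=K_1\cup D,\qquad Z=M\setminus\Big(K_1\cup\bigcup_{k\ge0}\theta_k(D)\Big).\]
The set $Z$ is closed. The backward orbit of a point of $Z$ never reaches $K_1$, so it converges to a critical point in $\{\psi>1\}$. At such a point $\na^2\psi$ has at most $n-1$ positive eigenvalues, by \eqref{e.normal}. Thus $Z$ is a countable union of submanifolds of dimension at most $n-1$, and $\cH^n(Z)=0$. In particular,
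\[\vol(M)\le\vol(K_1)+\sum_{k\ge0}e^{-k}\vol(D)<\infty.\]

Let $\rho:D\to D$ be the diffeomorphism $\theta_s(y)\mapsto\theta_{1-s}(y)$. Given $\Om\subset K'$, define $\tilde\Om$ by $\tilde\Om\cap K'=\Om$ and
\[\tilde\Om\cap\theta_k(D)=\theta_k\big(\rho^k(\Om\cap D)\big),\qquad k\ge1.\]
Up to null sets, this operation commutes with taking complements. It is continuous in $L^1$.

The perimeter of $\tilde\Om$ in the interior of $\theta_k(D)$ is at most $Ce^{-k}\Per(\Om)$. The two traces of $\tilde\Om$ on $\theta_k(\del K_1)$, $k\ge1$, agree, so these hypersurfaces carry no perimeter. Neither does $Z$, because closed $\cH^n$-null sets are removable for bounded functions of bounded variation. Summing over $k$ gives the perimeter bound.

Finally, the pieces with $k>k_0$ carry total perimeter at most $Ce^{-k_0}\Per(\Om)$. The finitely many other pieces are bi-Lipschitz images of parts of $\Om$. Hence there is no concentration of mass.
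\end{proof}

Both proofs take place in $\{\psi\ge1\}$, and both treat its components separately. So the two lemmas remain true if we keep only some of these components and replace $K_1$ by another compact manifold, which may have further boundary components. This will be used in Section \ref{s.core}.

\section{Proof of Theorem \ref{t.widths}}\label{s.widths}

The lower bound for $\om_p(M)$ follows from (V2) and (V3). For the upper bound, take an odd family on $K'$ as in (V3), extend it by Lemma \ref{l.extension} and restrict it to any compact domain.

Fix $p$ and regular values $T_j\nearrow\infty$. By (V2), $\om_p(K_{T_j})\to\om_p(M)$. Choose metrics $g_j$ on $K_{T_j}$ that are generic in the sense of Theorem \ref{t.swz}, satisfy the hypothesis of Lemma \ref{l.decay}, and are within $1/j$ of $g$ in $C^j$. Theorem \ref{t.swz} and (V1) give two-sided free boundary minimal hypersurfaces $\Ga_j\subset(K_{T_j},g_j)$, of index at most $p$, with $|\Ga_j|\to\om_p(M)$.

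By Theorem \ref{t.sharp}, a subsequence converges to $V=\sum_im_i\Si_i$, where the $\Si_i$ are pairwise disjoint finite area minimal hypersurfaces. By Lemma \ref{l.decay}, $|\Ga_j\cap\{\psi\ge t\}|\le Ct^{-\beta}(\om_p(M)+1)$ for all $t\ge 2$ and all large $j$. So no area is lost, and
\[\sum_im_i|\Si_i|=\om_p(M).\]
By Lemma \ref{l.mult}, $\Si_i$ is stable if $m_i\ge2$.

It remains to see that the sum is finite. Since it is locally finite, it suffices to show that every $\Si_i$ meets $K_1$. Suppose $\Si_i\subset\{\psi>1\}$. Let $\phi\ge0$ be a non-increasing function that vanishes for large arguments. The first variation of $\Si_i$ along $\phi(\psi)\na\psi$ gives
\[0=\int_{\Si_i}\phi(\psi)\tr_{\Si_i}\na^2\psi+\phi'(\psi)|\na^{\Si_i}\psi|^2\le-\int_{\Si_i}\phi(\psi).\]
This is false for a suitable $\phi$. \qed

\section{Proof of Theorem \ref{t.main} (i)}\label{s.count}

For the rest of the article we assume that the set $\cL$ of all finite area minimal hypersurfaces of $(M,g)$ is finite. We call its elements \emph{members}. Their union is closed and nowhere dense. So there are a small geodesic ball $B$ and a function $\varphi\in C_c^\infty(M)$ such that $\varphi\ge0$, $\varphi=1$ on $B$, and $\spt\varphi$ meets no member. For $s\ge0$ set
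\[g_s=(1+s\varphi)^{2/n}g.\]
Each $(M,g_s)$ has contracting ends.

\begin{lem}\label{l.constant}
For every $p$ there is $s_p>0$ such that $\om_p(M,g_s)=\om_p(M,g)$ for $0\le s\le s_p$.
\end{lem}
\begin{proof}
Let $V_s$ be the varifold constructed in Section \ref{s.widths} for the metric $g_s$. We claim that $\spt V_s\cap\spt\varphi=\emptyset$ for small $s$.

Otherwise, this fails along a sequence $s_k\to0$. For each $k$, take a sufficiently late term of the sequence that converges to $V_{s_k}$. This gives two-sided hypersurfaces of bounded area and index at most $p$, whose distance to $\spt\varphi$ tends to $0$. They are minimal for metrics that converge to $g$, on open sets that exhaust $M$. By Theorem \ref{t.sharp}, some member meets $\spt\varphi$, a contradiction.

So for small $s$ the components of $V_s$ are members. Hence $\om_p(M,g_s)$ lies in the set of sums $\sum_{\Si\in\cL}m_\Si|\Si|$ with integers $m_\Si\ge0$. This set is discrete, and $\om_p(M,g_s)$ is continuous in $s$ by (V1).
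\end{proof}

\begin{lem}\label{l.gain}
There is $c_B>0$ such that $\om_{p+1}(M,g_s)\ge\om_p(M,g)+c_Bs$ for all $p$ and all $s\ge0$.
\end{lem}
\begin{proof}
Let $N\supset\spt\varphi$ be a compact connected domain and let $\Phi$ be a $(p+1)$-sweepout of $N$, defined on a complex $Y$. The cycle $\Phi(y)$ divides $B$ into two sets. Let $v(y)$ be the smaller of their $g$-volumes, divided by $\vol(B)$. The function $v$ is continuous. After subdividing, we can write $Y=Y'\cup Y''$, where $Y'$ and $Y''$ are subcomplexes, $v<1/2$ on $Y'$ and $v>1/3$ on $Y''$.

Over $Y'$ we can continuously select the set that occupies less than half of $B$. So $\Phi^*\lambda$ vanishes on $Y'$. Since $\Phi^*\lambda^{p+1}\ne0$, the restriction of $\Phi$ to $Y''$ is a $p$-sweepout.

For $y\in Y''$, the relative isoperimetric inequality shows that the $g$-mass of $\Phi(y)$ in $B$ is at least a constant $c_B>0$. So the $g_s$-mass of $\Phi(y)$ exceeds its $g$-mass by at least $c_Bs$. Hence $\om_{p+1}(N,g_s)\ge\om_p(N,g)+c_Bs$. Now let $N$ exhaust $M$.
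\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} (i)]
Lemmas \ref{l.constant} and \ref{l.gain} give $\om_{p+1}(M)>\om_p(M)$ for all $p$. By the upper bound in Theorem \ref{t.widths}, the widths therefore take at least $C^{-1}L^{n+1}$ different values in $[0,L]$, for all large $L$.

On the other hand, Theorem \ref{t.widths} shows that every width has the form
\begin{equation}\label{e.form}
\sum_{\Si\in J}|\Si|+\sum_{\Si\in I}m_\Si|\Si|,\qquad m_\Si\in\bbn,
\end{equation}
where $I,J\subset\cL$ and $I$ consists of pairwise disjoint stable members. There are finitely many choices of $I$ and $J$.

Suppose (i) fails. Then for each such $I$ the areas $|\Si|$, $\Si\in I$, generate a free abelian group of rank at most $n$. If the number \eqref{e.form} is at most $L$, then every $m_\Si$ is $O(L)$. So the coordinates of the second sum in a fixed basis of this group are $O(L)$. Thus there are only $O(L^n)$ numbers of the form \eqref{e.form} in $[0,L]$, a contradiction.
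\end{proof}

\section{Proof of Theorem \ref{t.main} (ii)}\label{s.core}

We still assume that $\cL$ is finite. Suppose that (ii) fails, that is,
\begin{equation}\label{e.H}
\text{a stable member that is disjoint from another stable member is closed.}
\end{equation}
We will reach a contradiction. We normalize $\psi$ so that all closed members lie in $\{\psi<1\}$.

\subsection{The core}

A \emph{region} is a connected component $W$ of the metric completion of the complement of some pairwise disjoint members. The manifold $M$ itself is a region. We identify $\inte W$ with an open subset of $M$. A component of $\del W$ is called a \emph{side}. It is a copy of a two-sided member or the two-sided cover of a one-sided member.

\begin{lem}[{\cite[Section 3]{Song1}}]\label{l.collar}
Every side $S$ over a closed member has a collar with a smooth foliation by closed hypersurfaces, with $S$ as a leaf, such that the mean curvature vectors of the other leaves vanish nowhere. Either they all point towards $S$, or they all point away from $S$. If the member is unstable, the foliation can be chosen to be of the second kind.
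\end{lem}

If the first eigenvalue of the Jacobi operator is not zero, one uses the graphs of small multiples of the first eigenfunction. If it is zero, the implicit function theorem gives a foliation in which the mean curvature of each leaf is either identically zero or nowhere zero. Since $\cL$ is finite, no other leaf close to $S$ is minimal.

We fix these foliations, and call $S$ \emph{attracting} in the first case and \emph{repelling} in the second. An attracting side lies over a closed stable member.

We call a side \emph{reducible} if it is repelling or lies over an unstable member, closed or not. The area of a reducible side can be strictly decreased by a compactly supported push into the region. In the repelling case one moves to a nearby leaf. In the unstable case one uses a non-negative test function that violates \eqref{e.stable}.

\begin{lem}\label{l.minimize}
Let $S$ be a side of a region $W$. Among the mod $2$ cycles $S+\del E$, where $E\subset W$ has finite perimeter and $\del E$ includes the part on $\del W$, there is one of least mass. Every such minimizer $\Theta$ has the following properties.
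\begin{itemize}
\item[(a)] Each component of $\Theta$ is either a side of $W$ that is not reducible, or a two-sided stable member contained in $\inte W$.
\item[(b)] If a component in $\inte W$ is closed, both of its sides are attracting.
\item[(c)] If no component lies in $\inte W$, then $\Theta=S$ or $\Theta=\del W\setminus S$.
\end{itemize}
\end{lem}
\begin{proof}
The volume of $W$ and the area of $\del W$ are finite, so a minimizer exists by the direct method. Since $\del W$ is minimal, it is a barrier. By the regularity theory for minimizing boundaries and the maximum principle, $\Theta$ is a smooth embedded minimal hypersurface, and a component that touches $\del W$ is a side. This argument is local and is the same as in \cite[Section 3]{Song1}.

The other components are closed subsets of $M$ of finite area, so they are members. They have $E$ on exactly one side, so they are two-sided. They minimize area, so they are stable. No component of $\Theta$ can be pushed so as to decrease its area, which completes the proof of (a) and gives (b). In case (c), $E$ has no boundary in the connected set $\inte W$, so $E=\emptyset$ or $E=W$.
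\end{proof}

Consider the regions all of whose sides are attracting; $M$ is one of them. Choose such a region $U$ with the fewest members contained in its interior. We call these the \emph{interior members}. The boundary $\del U$ is compact. No closed interior member has only attracting sides, since otherwise we could cut $U$ along it.

\begin{pro}\label{p.core}
The boundary of $U$ is not empty, and any two interior members intersect. Let $A$ be the largest area of a side of $U$. For an interior member $\Si$, set $a_\Si=|\Si|$ if $\Si$ is two-sided and $a_\Si=2|\Si|$ if $\Si$ is one-sided. Then $a_\Si>A$.
\end{pro}
\begin{proof}
Let $W$ be a region obtained by cutting $U$ along disjoint interior members, and let $S$ be a side of $W$. Suppose some stable member is disjoint from $\inte W$. A component of the minimizer $\Theta$ that lies in $\inte W$ would be closed, by \eqref{e.H}. Both of its sides would be attracting, which we have excluded. So in this situation
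\begin{equation}\label{e.two}
\Theta=S\quad\text{or}\quad\Theta=\del W\setminus S.
\end{equation}

\textbf{Step 1.} \emph{All sides of a closed interior member $\Si$ are repelling.}
Suppose $\Si$ has an attracting side $S'$; then $\Si$ is stable. Cut $U$ along $\Si$, and let $W$ be the component with side $S'$. It has fewer interior members than $U$, so one of its sides $S$ is not attracting. This must be the other side of $\Si$, so $|S|=|S'|$. Since $S$ is reducible, the minimizer for $S$ satisfies $|\Theta|<|S|$. But then \eqref{e.two} gives $\Theta=\del W\setminus S\supset S'$, a contradiction.

\textbf{Step 2.} \emph{$\del U\neq\emptyset$.}
Otherwise $U=M$. By part (i) of the theorem there are two disjoint stable members $\Si_1,\Si_2$. They are closed by \eqref{e.H}, and their sides are reducible by Step 1. Cut $U$ along both. Since $U$ is connected, some component $W$ has a side $S_1$ over $\Si_1$ and a side $S_2$ over $\Si_2$. By \eqref{e.two}, the minimizer for $S_1$ contains $S_1$ or $S_2$. This contradicts Lemma \ref{l.minimize} (a).

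\textbf{Step 3.} Now $\del U$ lies over stable members, so \eqref{e.two} holds for every cut of $U$. By \eqref{e.H}, the non-compact interior members are unstable. Together with Step 1, this shows that every side of every interior member is reducible. The argument of Step 2 then shows that no two interior members are disjoint.

Finally, let $\Si$ be an interior member and let $S_0$ be a side of $U$ of area $A$. Cut $U$ along $\Si$, let $W$ be the component that contains $S_0$, and let $S$ be a side of $W$ over $\Si$. Since $S$ is reducible, \eqref{e.two} gives $\Theta=\del W\setminus S\supset S_0$. Hence $a_\Si=|S|>|\Theta|\ge A$.
\end{proof}

\subsection{The widths of the extended core}

Follow the orthogonal trajectories of the foliations of Lemma \ref{l.collar}. This identifies a collar of $\del U$, contained in $\{\psi<1\}$, with $\del U\times(-\delta,0]$, in such a way that
\[g=\zeta^2dz^2+h_z.\]
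Extend $\zeta>0$ and $h_z$ smoothly to $z\in(-\delta,\infty)$, with $\zeta=1$ and $h_z=h_1$ for $z\ge1$. Let $e^{b_0}$ be the ratio of the area forms of $h_z$ and $h_0$. The sides of $U$ are minimal and attracting, so
\[b_0=\del_zb_0=0\ \text{ at }z=0,\qquad\qquad b_0>0\ \text{ and }\ \del_zb_0<0\ \text{ for }z<0.\]
Let $\hat U=U\cup(\del U\times[0,\infty))$. If $b$ is a function on $\del U\times(-\delta,\infty)$ that equals $b_0$ near $z=-\delta$, define a metric $g[b]$ on $\hat U$ by
\[g[b]=\zeta^2dz^2+e^{2(b-b_0)/n}h_z\]
on $\{z>-\delta\}$ and by $g[b]=g$ elsewhere. The leaf $\{z=\text{const}\}$ has area form $e^b\,dA_{h_0}$ and mean curvature vector $-\zeta^{-2}(\del_zb)\,\del_z$.

Let $\hat b=b_0$ for $z\le0$ and $\hat b=0$ for $z\ge0$, and put $\hat g=g[\hat b]$. This metric is $C^{1,1}$ and equals $g$ on $U$. Its leaves in $\{z\ge0\}$ are minimal, and it is a product on $\{z\ge1\}$. With $T_j$ as in Section \ref{s.widths}, set
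\[N_j=(U\cap K_{T_j})\cup(\del U\times[0,j]),\qquad w_p=\lim_{j\to\infty}\om_p(N_j,\hat g).\]
As in Section \ref{s.normal}, $N_j$ is connected for large $j$.

\begin{lem}\label{l.cylinder}
$w_{p+1}\ge w_p+A$ and $w_p\le pA+Cp^{1/(n+1)}$ for all $p$.
\end{lem}
\begin{proof}
Let $S_0$ be a side of area $A$. The domains $N_j$ and $S_0\times[j+1,j+1+\ell]$ are disjoint, and both lie in $N_k$ for large $k$. So the first inequality follows from (V2) and (V4).

For the second, take an odd family as in (V3) on $(U\cap K')\cup(\del U\times[0,1])$. Extend it over the ends of $U$ by Lemma \ref{l.extension}. Its perimeters are at most $Cp^{1/(n+1)}$. It remains to extend it over $\del U\times(1,j]$. Number the components of $\del U$, and let $f=z+ij$ on the $i$-th cylinder, so that the ranges of $f$ on different cylinders are disjoint. For $a\in S^p$ use the set
\[\{a_0+a_1f+\dots+a_pf^p>0\}.\]
Its boundary consists of at most $p$ slices, each of area at most $A$. The mismatch along $\{z=1\}$ adds at most $|\del U|$. The result is an odd family on $N_j$, and the bound does not depend on $j$.
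\end{proof}

\begin{pro}\label{p.attained}
For every $p$ there is an interior member $\Si$ such that $w_p\in a_\Si\bbn$.
\end{pro}
\begin{proof}
The proof has three parts.

\textbf{Part 1. Smooth approximation.} Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. Let $\tau_j$ be smooth, with $\tau_j(z)=0$ for $z\le-3/j$, $\tau_j'(z)>0$ for $z>-3/j$, and $\|\tau_j\|_{C^2}\le1/j$. For large $j$ put
\[b_j=\chi(jz)\,b_0-\tau_j(z).\]
Then $\del_zb_j<0$ on $\{z>-\delta\}$. Since $b_0=O(z^2)$, the functions $b_j$ are bounded in $C^2$ and converge to $\hat b$ in $C^1$.

Choose generic metrics $g_j$ on $N_j$, within $1/j$ of $g[b_j]$ in $C^j$. We take them so close to $g[b_j]$ that Lemma \ref{l.decay} applies, and that the mean curvature vectors of the leaves in $\{-\delta/2\le z\le j\}$ vanish nowhere and point towards increasing $z$. Then $g_j\to\hat g$ in $C^1$, and smoothly on compact subsets of $\inte U$. By Theorem \ref{t.swz} and (V1), there are two-sided free boundary minimal hypersurfaces $\Ga_j\subset(N_j,g_j)$, of index at most $p$, with $|\Ga_j|\to w_p$.

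\textbf{Part 2. No area is lost.} The maximum principle, applied at a minimum point of $z$, shows that
\begin{equation}\label{e.nocomp}
\text{no component of }\Ga_j\text{ is contained in }\{z>-\delta/2\}.
\end{equation}
On the collar and the cylinders the metrics $g_j$ are uniformly bounded in $C^2$. So the monotonicity formula gives $c,r_0>0$, independent of $j$, such that
\begin{equation}\label{e.density}
|\Ga_j\cap B(x,r)|\ge cr^n\qquad\text{for }r\le r_0\text{ and }x\in\Ga_j\cap\{-\delta/2\le z\le j-1\}.
\end{equation}
By \eqref{e.nocomp}, a component that reaches a height $z_1$ in a cylinder meets all lower slices of that cylinder. By \eqref{e.density} and the area bound, $z$ is therefore bounded above on $\Ga_j$, uniformly in $j$. Lemma \ref{l.decay} controls the area in the ends of $U$. Hence a subsequence of $\Ga_j$ converges to a varifold $V$ in $\hat U$ of mass $w_p$. Since $g_j\to\hat g$ in $C^1$, $V$ is stationary for $\hat g$. By \eqref{e.density}, the convergence also holds in the Hausdorff sense on compact subsets of $\{z>-\delta/2\}$, and the density of $V$ is bounded below there.

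\textbf{Part 3. The limit lies in $\inte U$.} Suppose $\spt V$ meets $S\times[0,\infty)$ for some side $S$. Let $z^*\ge0$ be the largest height that it reaches there. The leaf $S\times\{z^*\}$ is minimal.

If $z^*>0$, then $\hat g$ is smooth near this leaf. If $z^*=0$, then near this leaf $\hat g$ agrees to first order with the smooth metric $g[b_0]$ at every point of $\spt V$. So $V$ is stationary for $g[b_0]$ there. In both cases $V$ is rectifiable near the leaf, by Allard's rectifiability theorem \cite{Sim}, and Theorem \ref{t.white} applies. It gives $\epsilon\in(0,\delta/4)$ such that $\spt V$ does not meet $S\times[z^*-2\epsilon,z^*)$.

For large $j$, therefore, $\Ga_j$ misses $S\times\{z^*-\epsilon\}$ and has points above this leaf. This contradicts \eqref{e.nocomp}.

So $\spt V$ is a closed subset of $\hat U$ contained in $\inte U$. By Theorem \ref{t.sharp}, applied in $\inte U$, $V$ is a sum of pairwise disjoint interior members with integer multiplicities. It is not zero, as $w_p>0$. By Proposition \ref{p.core}, $V=m\Si$ for a single interior member $\Si$. By Lemma \ref{l.mult}, $m$ is even if $\Si$ is one-sided. Hence $w_p=m|\Si|\in a_\Si\bbn$.
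\end{proof}

\subsection{Conclusion}

The following lemma is due to Song \cite{Song1}. We include a proof for completeness.

\begin{lem}\label{l.arith}
Let $A>0$ and $a_1,\dots,a_k>A$. There is no sequence $w_p\in\bigcup_ia_i\bbz$ with $w_{p+1}-w_p\ge A$ for all $p$ and $w_p\le pA+o(p)$.
\end{lem}
\begin{proof}
Suppose there is one. The numbers $w_{p+1}-w_p-A$ are non-negative, and their averages tend to $0$. So there are indices $p_l$ such that $w_{p_l+t}-w_{p_l}\to tA$ as $l\to\infty$, for every integer $t\ge0$.

After rescaling, we may assume that $A$ and all rational $a_i/A$ multiples of it among the $a_i$ are integers. Let $Q$ be the product of these integers; the remaining $a_i$ are irrational. Pass to a subsequence such that $w_{p_l}$ converges modulo $Q$ to some $r\in[0,Q)$, and such that for every $t$ there is an index $i(t)$ with $w_{p_l+t}\in a_{i(t)}\bbz$ for all large $l$.

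If $i(t)=i(t')$ with $t\ne t'$, then $(t-t')A\in a_{i(t)}\bbz$, so $a_{i(t)}$ is an integer. Hence $a_{i(t)}$ is an integer for all large $t$, and then $r+tA\in a_{i(t)}\bbz$. In particular $r$ is an integer.

Let $d=\gcd(r,A)$. By Dirichlet's theorem, $(r+tA)/d$ is a prime for arbitrarily large $t$. If this prime exceeds all the $a_i$, then $a_{i(t)}$ divides $d$. This is impossible, because $d\le A<a_{i(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} (ii)]
There are finitely many interior members $\Si$, and $a_\Si>A$ for each of them by Proposition \ref{p.core}. By Lemma \ref{l.cylinder} and Proposition \ref{p.attained}, the sequence $w_p$ has all the properties excluded by Lemma \ref{l.arith}. Hence \eqref{e.H} is false, and (ii) holds.
\end{proof}

\end{document}
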